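# Adding densities: a short proof of existence and stability of NLS–KdV solitary waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albert and Bhattarai proved that minimizing sequences for the NLS–KdV energy with two prescribed masses are compact up to translations, and deduced the stability of a two-parameter family of solitary waves. We give a short, elementary proof of both theorems in full. We combine two states by adding their densities, which lowers the energy by a definite amount where the states overlap. Two applications of this one inequality give compactness, with no rearrangement and no concentration-compactness lemma. We also show that the KdV component of the stable waves is always positive, which Albert and Bhattarai left open.

## 1. The theorems

Write $T$ for time and consider
$$
iu_T+u_{xx}+\tau_1|u|^qu=-\alpha uv,\qquad
v_T+v_{xxx}+\tau_2v^pv_x=-\tfrac{\alpha}{2}(|u|^2)_x .\tag{1}
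$$
Throughout,
$$
\alpha>0,\qquad \tau_1\ge0,\qquad \tau_2>0,\qquad 0<p,q<4,
$$
and $p$ is rational with odd denominator.

Let $Y=H^1(\mathbb R;\mathbb C)\times H^1(\mathbb R;\mathbb R)$, viewed as a real Hilbert space, and let $\|\cdot\|$ denote the $L^2$ norm. Put $\beta_1=2\tau_1/(q+2)$ and $\beta_2=2\tau_2/((p+1)(p+2))$. For $U=(f,g)\in Y$, write $|U|^2=|f|^2+g^2$ and define
$$
N(U)=\beta_1|f|^{q+2}+\beta_2g^{p+2}+\alpha|f|^2g,\qquad E(U)=\|U'\|^2-\int N(U),
$$
$$
m(U)=(\|f\|^2,\|g\|^2),\qquad P(f)=\operatorname{Im}\int f\overline{f'},
$$
$$
H(U)=\|f\|^2,\qquad G(U)=\|g\|^2+P(f).
$$
The two variational problems are
$$
\begin{aligned}
I(s,t)&=\inf\{E(U): m(U)=(s,t)\} &&(s,t>0),\\
W(s,t)&=\inf\{E(U): H(U)=s,\ G(U)=t\} &&(s>0,\ t\in\mathbb R).
\end{aligned}
$$
Their sets of minimizers are denoted by $\mathcal S_{s,t}$ and $\mathcal F_{s,t}$. A *minimizing sequence* is one along which $E$ tends to the infimum and the constrained quantities tend to $(s,t)$.

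**Theorem 1.** *Let $s,t>0$.*

*(i) $I(s,t)$ is finite.*

*(ii) Every minimizing sequence has a subsequence that converges in $Y$, after translations, to an element of $\mathcal S_{s,t}$. In particular, $\mathcal S_{s,t}\neq\emptyset$.*

*(iii) Every $(\phi,\psi)\in\mathcal S_{s,t}$ satisfies, for some $\sigma,c>0$,*
$$
-\phi''+\sigma\phi=\tau_1|\phi|^q\phi+\alpha\phi\psi,\qquad
-\psi''+c\psi=\tfrac{\tau_2}{p+1}\psi^{p+1}+\tfrac\alpha2|\phi|^2 .\tag{2}
$$
*Hence $\big(e^{i\omega T}e^{ic(x-cT)/2}\phi(x-cT),\,\psi(x-cT)\big)$, with $\omega=\sigma+c^2/4$, solves (1).*

*(iv) For every $(\phi,\psi)\in\mathcal S_{s,t}$, both functions are $C^\infty$, $\psi>0$ and $|\phi|>0$ everywhere, and $\phi=e^{i\vartheta}|\phi|$ for a constant $\vartheta\in\mathbb R$.*

**Theorem 2.** *Assume also that $p<4/3$. Let $s>0$ and $t\in\mathbb R$.*

*(i) $W(s,t)$ is finite.*

*(ii) Every minimizing sequence has a subsequence that converges in $Y$, after translations, to an element of $\mathcal F_{s,t}$. In particular, $\mathcal F_{s,t}\neq\emptyset$.*

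*(iii) Every $(\Phi,\psi)\in\mathcal F_{s,t}$ satisfies, for some real $\omega,c$,*
$$
-\Phi''+\omega\Phi+ic\Phi'=\tau_1|\Phi|^q\Phi+\alpha\Phi\psi,\qquad
-\psi''+c\psi=\tfrac{\tau_2}{p+1}\psi^{p+1}+\tfrac\alpha2|\Phi|^2 .\tag{3}
$$
*Hence $\big(e^{i\omega T}\Phi(x-cT),\,\psi(x-cT)\big)$ solves (1).*

*(iv) Let $(\Phi,\psi)\in\mathcal F_{s,t}$, $a=\|\psi\|^2$ and $b=(t-a)/s$. Then $a>0$ and $\Phi(x)=e^{i(\vartheta-bx)}w(x)$, where $\vartheta\in\mathbb R$, $(w,\psi)\in\mathcal S_{s,a}$, and $w,\psi>0$ everywhere.*

*(v) For every $\varepsilon>0$ there is $\delta>0$ such that a solution of (1) starting within $Y$-distance $\delta$ of $\mathcal F_{s,t}$ stays within distance $\varepsilon$ of $\mathcal F_{s,t}$ as long as it exists. The sets $\mathcal F_{s,t}$ are pairwise disjoint.*

In (v), as in [AB], solutions take values in $Y$ and conserve $E$, $G$ and $H$. We use nothing else about the flow. For $1\le p<4/3$ and $0<q<4$, the Cauchy problem is globally well posed in $Y$, so (v) then holds for all $T\ge0$. See [BCP, Theorem 2.1], with the second Schrödinger component equal to zero, and the earlier work [DFO].

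## 2. Previous proofs and what is new

Theorems 1 and 2 contain Theorems 1.1 and 1.2 of Albert and Bhattarai [AB], which extend work of Albert and Angulo [AA]. Those theorems assume $p,q\ge1$, and the second is stated for $p=1$. A multicomponent extension is in [BCP].

The difficulty is Theorem 1(ii): with two constraints, the usual scaling proof of strict subadditivity fails. The two relevant earlier approaches are these.

* The proof in [AB] uses fourteen lemmas. It relies on symmetric rearrangement, a strict rearrangement inequality of Byeon [By] and Garrisi [Ga], and Coron's theorem on the continuity of rearrangement. It also needs compactness for the two scalar problems, a case analysis for strict subadditivity, and Lions' concentration-compactness method.

* The simplest later argument we know is that of Gou and Jeanjean [GJ], inspired by Ikoma [Ik]. It proves continuity and weak subadditivity of the infimum, extracts two profiles, and shows that both are minimizers. It then symmetrizes them, invokes elliptic regularity, and applies the strict inequality for Shibata's coupled rearrangement [Sh], with a case distinction. As stated, it requires a coupling $|f|^{r_1}|g|^{r_2}$ with $r_1,r_2>1$ and two positive self-interactions, so it would need adapting to (1).

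**The new step** is Lemma 3 below and its use in (10). The lemma follows from the triangle inequality and the monotonicity of powers, and it replaces all the rearrangement theory. It applies to arbitrary $H^1$ functions, so we can apply it directly to the remainder of a minimizing sequence. The compactness proof therefore needs only one weak limit and no regularity theory. It never considers $I$ at other values of the masses, and it has no cases.

**We also prove** that $a>0$ in Theorem 2(iv) for every $\tau_1\ge0$. In [AB] this is asserted for $\tau_1=0$ and explicitly left open for $\tau_1>0$.

**Borrowed ideas.** The kinetic half of Lemma 3 is the classical convexity inequality for gradients [LL, Theorem 7.8]. An energy gain from overlapping densities is used in [GLN] for orthonormal systems. The energy splitting is an easy case of the Brezis–Lieb lemma [BL]. As in [GJ], we first show that the remainder vanishes and then recover its mass. Our spread-out test functions play the same role as those in [AB, Lemmas 2.2 and 2.3]. The reduction of $W$ to $I$ comes from [AA], and the passage from compactness to stability comes from [CL]. Everything we need from these sources is proved below.

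## 3. Tools

For $f\in H^1(\mathbb R)$,
$$
\|f\|_\infty^2\le\|f\|\,\|f'\|,\qquad |f(x)-f(y)|\le\|f'\|\,|x-y|^{1/2}.\tag{4}
$$
So a bounded sequence in $Y$ is uniformly bounded and uniformly equicontinuous, and it has a subsequence that converges weakly and locally uniformly. From the definition of $N$,
$$
\int|N(f,g)|\le\big(\beta_1\|f\|_\infty^q+\alpha\|g\|_\infty\big)\|f\|^2+\beta_2\|g\|_\infty^p\|g\|^2 .\tag{5}
$$
Estimating only the terms that contain $g$, we see that for a bounded sequence $(f_n,g_n)$ in $Y$,
$$
\|g_n\|_\infty\to0\quad\Longrightarrow\quad E(f_n,0)\le E(f_n,g_n)+o(1).\tag{6}
$$

The function $N$ is $C^2$ on $\mathbb C\times\mathbb R=\mathbb R^3$, with $N(0)=0$ and $\nabla N(0)=0$. Hence $E$ is $C^1$ on $Y$ and Lipschitz on bounded sets, as are $G$ and $H$. Multiplying the two components by factors tending to $1$ therefore gives, for $s,t>0$,
$$
U_n\text{ bounded in }Y,\quad m(U_n)\to(s,t)\quad\Longrightarrow\quad\liminf E(U_n)\ge I(s,t).\tag{7}
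$$

We use the test functions $\chi_\theta(x)=\sqrt\theta\,e^{-\theta|x|}$, $0<\theta\le1$. They satisfy $0<\chi_\theta\le1$ and
$$
\|\chi_\theta\|=1,\qquad\|\chi_\theta'\|=\theta,\qquad
\int\chi_\theta^r=\tfrac2r\,\theta^{r/2-1},\qquad
\int_{-\ell}^{\ell}\chi_\theta^2=1-e^{-2\ell\theta}.
$$

For $U=(f,g)$ and $V=(h,k)$ in $Y$, define
$$
U\oplus V=\Big(\sqrt{|f|^2+|h|^2},\ \sqrt{g^2+k^2}\Big).
$$
Clearly $m(U\oplus V)=m(U)+m(V)$.

**Lemma 3.** *We have $U\oplus V\in Y$ and $\|(U\oplus V)'\|^2\le\|U'\|^2+\|V'\|^2$. If $|g|\ge\delta>0$ on an interval $J$ and $\|k\|_\infty\le M$, then*
$$
E(U\oplus V)\le E(U)+E(V)-\kappa\int_J|V|^2,\tag{8}
$$
*where $\kappa>0$ depends only on $\delta$, $M$ and the coefficients and exponents in (1).*

*Proof.* Let $F$ be an $H^1$ function with values in a Euclidean space. Since $\big||F(x)|-|F(y)|\big|\le|F(x)-F(y)|$, the function $|F|$ is locally absolutely continuous and
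$$
\big||F|'\big|\le|F'|\quad\text{a.e.}\tag{9}
$$
Taking $F=(f,h)$ and $F=(g,k)$ proves the first assertion.

Write $U\oplus V=(A,B)$. Then
$$
N(A,B)=(|f|^2+|h|^2)(\beta_1A^q+\alpha B)+(g^2+k^2)\,\beta_2B^p .
$$
Since $A\ge|f|,|h|$ and $B\ge|g|,|k|$, comparing term by term gives
$$
N(A,B)-N(U)-N(V)\ \ge\ \alpha(B-|k|)\,|h|^2+\beta_2(B^p-|k|^p)\,k^2\ \ge\ 0 .
$$
On $J$ we have $B\ge\sqrt{\delta^2+k^2}$. There the coefficients of $|h|^2$ and $k^2$ are both at least
$$
\kappa=\min_{0\le z\le M}\ \min\Big\{\alpha\big(\sqrt{\delta^2+z^2}-z\big),\ \beta_2\big((\delta^2+z^2)^{p/2}-z^p\big)\Big\}>0 .
$$
Integrating gives (8). ∎

## 4. Proof of Theorem 1

### Parts (i) and (ii)

On any set where $m(U)$ is bounded, (4) and (5) give
$$
E(U)\ge\|U'\|^2-C(1+\|U'\|)^{\gamma},\qquad\gamma=\tfrac12\max\{p,q,1\}<2 .
$$
So $I=I(s,t)$ is finite and minimizing sequences are bounded. Let $U_n=(f_n,g_n)$ be a minimizing sequence.

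**Step 1: a weak limit.** Let $k=\sqrt t\,\chi_\theta$. Then $E(0,k)=t\theta^2-C_0\theta^{p/2}$ with $C_0>0$, so we can fix $\theta$ with $E(0,k)<0$. If $\|g_n\|_\infty\to0$ along a subsequence, then $k\ge0$ and (6) give
$$
E(f_n,k)\le E(f_n,0)+E(0,k)\le I+E(0,k)+o(1),
$$
contradicting (7). Thus $\liminf\|g_n\|_\infty>0$.

Translate $U_n$ so that $|g_n(0)|=\|g_n\|_\infty$, and pass to a subsequence converging weakly and locally uniformly to $U=(\phi,\psi)$. Then $\psi(0)\ne0$, so $|\psi|\ge\delta$ on $J=[-\ell,\ell]$ for some $\delta,\ell>0$.

**Step 2: a comparison inequality.** Let $R_n=U_n-U$. By weak convergence,
$$
m(R_n)\to(\mu,\nu):=(s,t)-m(U),\qquad \|U_n'\|^2=\|U'\|^2+\|R_n'\|^2+o(1).
$$
In particular $\mu,\nu\ge0$. Since $N$ is $C^2$, $N(0)=0$, and the functions are uniformly bounded,
$$
|N(U_n)-N(U)-N(R_n)|
=\Big|\int_0^1\!\!\int_0^1D^2N(\xi U+\eta R_n)[U,R_n]\,d\xi\,d\eta\Big|\le C|U||R_n| .
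$$
Moreover $\int|U||R_n|\to0$, because $R_n$ is bounded in $L^2$ and tends to $0$ locally uniformly. Hence
$$
E(R_n)\to L:=I-E(U).
$$

Now let $V_n$ be *any* bounded sequence in $Y$ with $m(V_n)\to(\mu,\nu)$. Then $U\oplus V_n$ is bounded and its masses tend to $(s,t)$. By (7) and (8),
$$
L\le\liminf_{n\to\infty}\Big(E(V_n)-\kappa\int_J|V_n|^2\Big).\tag{10}
$$
Here $\kappa>0$ depends on the sequence $V_n$ only through an upper bound for $\|V_n\|_\infty$. We apply (10) twice.

**Step 3: move the peak of the remainder to the origin.** Let $V_n$ be a translate of $R_n$ with $|V_n(0)|=\|R_n\|_\infty$. Since $E(V_n)\to L$, (10) forces $\int_J|V_n|^2\to0$. By equicontinuity $V_n(0)\to0$, that is, $\|R_n\|_\infty\to0$. Then (5) gives $\int N(R_n)\to0$, so
$$
L=\lim\|R_n'\|^2\ge0 .
$$

**Step 4: spread out the missing mass.** Let $V_n$ be the constant sequence $(\sqrt\mu\,\chi_\theta,\sqrt\nu\,\chi_\theta)$. Since $N(V_n)\ge0$, (10) gives
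$$
0\le L\le(\mu+\nu)\Big[\theta^2-\kappa\big(1-e^{-2\ell\theta}\big)\Big],
$$
with $\kappa$ independent of $\theta\in(0,1]$. The bracket is negative for small $\theta$. Therefore $\mu=\nu=L=0$.

This says that $\|R_n\|\to0$ and $\|R_n'\|\to0$. So $U_n\to U$ in $Y$, and $U\in\mathcal S_{s,t}$ by continuity.

### Parts (iii) and (iv)

Let $(\phi,\psi)\in\mathcal S_{s,t}$. Neither component is the zero function, so the two constraints have independent differentials. The Lagrange multiplier rule gives (2) in the weak sense, with $\sigma,c\in\mathbb R$. All undifferentiated terms are continuous, so $\phi,\psi\in C^2$.

Put $w=|\phi|$. By minimality,
$$
\begin{aligned}
0\ge E(\phi,\psi)-E(w,|\psi|)
={}&\int\big(|\phi'|^2-(w')^2\big)+\int\big((\psi')^2-(|\psi|')^2\big)\\
&+\beta_2\int\big(|\psi|^{p+2}-\psi^{p+2}\big)+\alpha\int w^2\big(|\psi|-\psi\big).
\end{aligned}
$$
All four integrands are nonnegative, the first two by (9). So they vanish almost everywhere, and $(w,|\psi|)\in\mathcal S_{s,t}$.

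Applying the first paragraph to this minimizer, we find that $w$ is a nonnegative $C^2$ solution of a linear equation $w''=Q(x)w$ with $Q$ continuous. At a zero of $w$ we would also have $w'=0$, which forces $w\equiv0$. Hence $w>0$ everywhere.

The vanishing of the fourth integrand now gives $\psi\ge0$. Writing $\phi=w\zeta$ with $\zeta\in C^1$ and $|\zeta|=1$, the first integrand equals $w^2|\zeta'|^2$. So $\zeta$ is a constant $e^{i\vartheta}$.

Since $w>0$ and $\psi\ge0$, the second equation in (2) gives $\psi''<c\psi$ everywhere. A zero of $\psi$ would be a minimum with $\psi''<0$, so $\psi>0$. A positive function on $\mathbb R$ cannot be strictly concave, so $c>0$. In the same way, the first equation gives $w''<\sigma w$ and hence $\sigma>0$.

The nonlinearities in (2) are smooth on $\{\phi\ne0,\ \psi>0\}$, so $\phi,\psi\in C^\infty$ by induction. Substitution into (1) gives the stated solitary wave. ∎

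## 5. Proof of Theorem 2

Write $W=W(s,t)$. For $b\in\mathbb R$, direct computation gives
$$
P(e^{ibx}h)=P(h)-b\|h\|^2,\qquad E(e^{ibx}h,g)=E(h,g)-2bP(h)+b^2\|h\|^2 .\tag{11}
$$
Given $(f,g)\in Y$ with $\|f\|^2=s$, put $b=(t-\|g\|^2)/s$. Since $P(|f|)=0$, the pair $(e^{-ibx}|f|,g)$ has $H=s$ and $G=t$, and its energy is $E(|f|,g)+b^2s$. By (9),
$$
W\le E(f,g)+\frac{(t-\|g\|^2)^2}{s}\qquad\text{whenever }\|f\|^2=s.\tag{12}
$$

**Part (i).** Suppose $U=(h,g)$ ranges over a set on which $H$ and $G$ are bounded, and let $\Lambda=1+\|U'\|$. Then $\|g\|^2\le|G(U)|+\|h\|\|h'\|\le C\Lambda$. By (4), $\|h\|_\infty\le C\Lambda^{1/2}$ and $\|g\|_\infty\le C\Lambda^{3/4}$. So (5) gives
$$
E(U)\ge\|U'\|^2-C\big(\Lambda^{q/2}+\Lambda^{3/4}+\Lambda^{1+3p/4}\big).
$$
All three exponents are less than $2$. Together with (12), this shows that $W$ is finite. It also shows that minimizing sequences and the set $\mathcal F_{s,t}$ are bounded.

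**Part (ii).** Let $(h_n,g_n)$ be a minimizing sequence. Pass to a subsequence with $\|g_n\|^2\to a\ge0$, and put $b=(t-a)/s$ and $f_n=e^{ibx}h_n$. Since $P(h_n)\to t-a=bs$, (11) gives
$$
E(f_n,g_n)\to K:=W-b^2s .
$$

*We claim that $a>0$.* Suppose $a=0$, so that $K=W-t^2/s$. Taking $g=\theta|f|$ in (12) shows that, for $\|f\|^2=s$ and $0<\theta\le1$,
$$
K\le E(f,0)+\theta^2\big(\|f'\|^2+2|t|+s\big)-\alpha\theta\int|f|^3 .\tag{13}
$$
The choice $f=\sqrt s\,\chi_\theta$ gives $K\le C\theta^2-\frac23\alpha s^{3/2}\theta^{3/2}$. Taking $\theta$ small, we get $K<0$.

On the other hand, $\|g_n\|_\infty\to0$ by (4), so $E(f_n,0)\le K+o(1)$ by (6). The choice $f=\sqrt s\,f_n/\|f_n\|$ in (13) then gives
$$
\limsup\int|f_n|^3\le C\theta\qquad\text{for every }\theta\in(0,1].
$$
So $f_n\to0$ in $L^3$, and hence uniformly, by uniform equicontinuity. By (5), $\int N(f_n,g_n)\to0$, so $K\ge0$. This contradiction proves the claim.

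Now (7) gives $K\ge I(s,a)$ and (12) gives $K\le I(s,a)$. Thus $(f_n,g_n)$ is a minimizing sequence for $I(s,a)$. By Theorem 1, along a subsequence there are $y_n$ such that $(f_n,g_n)(\cdot+y_n)$ converges in $Y$. We may also assume that $e^{-iby_n}$ converges. Since
$$
h_n(x+y_n)=e^{-iby_n}e^{-ibx}f_n(x+y_n),
$$
the sequence $(h_n,g_n)(\cdot+y_n)$ converges in $Y$. Its limit lies in $\mathcal F_{s,t}$ by continuity.

**Part (iv).** Apply the preceding argument to the constant sequence $(\Phi,\psi)$. It gives $a>0$ and $(e^{ibx}\Phi,\psi)\in\mathcal S_{s,a}$. Theorem 1(iv) gives the rest, with $w=|\Phi|$.

**Part (iii).** At $(\Phi,\psi)\in\mathcal F_{s,t}$, the differential $dH$ is nonzero and annihilates $(0,\psi)$, whereas $dG$ takes the value $2a>0$ on $(0,\psi)$. So $dH$ and $dG$ are independent, and $dE+\omega\,dH+c\,dG=0$ for some real $\omega,c$. Since $dP(\Phi)\eta=2\operatorname{Re}\int i\Phi'\bar\eta$, this is (3). Substitution into (1) gives the solitary wave.

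**Part (v).** Suppose stability fails. Then there are $\varepsilon>0$, solutions $Z_n$ and times $T_n$ with
$$
\operatorname{dist}(Z_n(0),\mathcal F_{s,t})\to0,\qquad\operatorname{dist}(Z_n(T_n),\mathcal F_{s,t})\ge\varepsilon .
$$
The set $\mathcal F_{s,t}$ is bounded and $E,G,H$ are Lipschitz on bounded sets, so $Z_n(0)$ is a minimizing sequence. By conservation, so is $Z_n(T_n)$. Part (ii) and the translation invariance of $\mathcal F_{s,t}$ give $\operatorname{dist}(Z_n(T_n),\mathcal F_{s,t})\to0$ along a subsequence, a contradiction.

Finally, $(H,G)=(s,t)$ on $\mathcal F_{s,t}$, so these sets are pairwise disjoint. ∎

## References

Theorem and lemma numbers for [AB] and [BCP] refer to the arXiv versions.

[AA] J. Albert and J. Angulo Pava, *Existence and stability of ground-state solutions of a Schrödinger–KdV system*, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003), 987–1029.

[AB] J. Albert and S. Bhattarai, *Existence and stability of a two-parameter family of solitary waves for an NLS-KdV system*, Adv. Differential Equations 18 (2013); arXiv:1212.3902.

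[BCP] S. Bhattarai, A. J. Corcho and M. Panthee, *Well-posedness for multicomponent Schrödinger–gKdV systems and stability of solitary waves with prescribed mass*, J. Dynam. Differential Equations 30 (2018); arXiv:1509.08188.

[BL] H. Brezis and E. H. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983), 486–490.

[By] J. Byeon, *Effect of symmetry to the structure of positive solutions in nonlinear elliptic problems*, J. Differential Equations 163 (2000), 429–474.

[CL] T. Cazenave and P.-L. Lions, *Orbital stability of standing waves for some nonlinear Schrödinger equations*, Comm. Math. Phys. 85 (1982), 549–561.

[DFO] J.-P. Dias, M. Figueira and F. Oliveira, *Well-posedness and existence of bound states for a coupled Schrödinger–gKdV system*, Nonlinear Anal. 73 (2010), 2686–2698.

[Ga] D. Garrisi, *On the orbital stability of standing-waves solutions to a coupled non-linear Klein–Gordon equation*, arXiv:1009.2281.

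[GJ] T. Gou and L. Jeanjean, *Existence and orbital stability of standing waves for nonlinear Schrödinger systems*, Nonlinear Anal. 144 (2016); arXiv:1512.08952.

[GLN] D. Gontier, M. Lewin and F. Q. Nazar, *The nonlinear Schrödinger equation for orthonormal functions: existence of ground states*, Arch. Ration. Mech. Anal. 240 (2021), 1203–1254.

[Ik] N. Ikoma, *Compactness of minimizing sequences in nonlinear Schrödinger systems under multiconstraint conditions*, Adv. Nonlinear Stud. 14 (2014), 115–136.

[LL] E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[Sh] M. Shibata, *A new rearrangement inequality and its application for $L^2$-constraint minimizing problems*, Math. Z. 287 (2017); arXiv:1312.3575.
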